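\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\Syl}{\mathrm{Syl}}

\title[The commuting graph of a soluble group]{A short proof of Parker's theorem on the commuting graph of a soluble group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Parker's theorem that a finite soluble group with trivial centre is a Frobenius group, is a $2$-Frobenius group, or has a connected commuting graph of diameter at most $8$. In the last case a single vertex is shown to lie within distance $4$ of all the others. The sharpness of the bound is reduced to the fact that the second differences of a quadratic polynomial do not vanish.
\end{abstract}

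\maketitle

\section{Introduction}

Let $G$ be a non-trivial finite group. Its \emph{commuting graph} $\Gamma(G)$ has vertex set $G\setminus Z(G)$, with an edge between each pair of distinct commuting vertices. Our purpose is to give a short proof of the following theorem of Parker \cite{P}.

\begin{theorem}\label{main}
Let $G$ be a non-trivial finite soluble group with $Z(G)=1$.
\begin{enumerate}
\item[(i)] The graph $\Gamma(G)$ is disconnected precisely when $G$ is a Frobenius or $2$-Frobenius group.
\item[(ii)] If $\Gamma(G)$ is connected, then some non-trivial element of $Z(F(G))$ is within distance $4$ of every vertex. In particular, the diameter of $\Gamma(G)$ is at most $8$.
\end{enumerate}
Moreover, the diameter equals $8$ for infinitely many such groups $G$.
\end{theorem}

Here $F(G)$ is the Fitting subgroup, and $G$ is called \emph{$2$-Frobenius} if it has normal subgroups $K<L$ for which $L$ and $G/K$ are Frobenius groups with kernels $K$ and $L/K$ respectively. The first sentence of (ii) is slightly stronger than the statement in \cite{P}.

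Iranmanesh and Jafarzadeh \cite{IJ} conjectured that connected commuting graphs of finite groups have bounded diameter. Giudici and Parker \cite{GP} disproved this, while Morgan and Parker \cite{MP} obtained the bound $10$ for groups with trivial centre. Beike et al.\ \cite{B} used Parker's theorem to treat soluble groups with $G'\cap Z(G)=1$, and Carleton and Lewis \cite{CL} built on it to lower the bound to $6$ when all Sylow subgroups are abelian. Part (i) is closely related to the Gruenberg--Kegel theorem on prime graphs (see \cite{W}). None of these results is used below.

The proof in \cite{P} starts from two distant vertices and analyses the centralizers of their powers through a chain of ten lemmas. A central step places one of these powers in the second Fitting subgroup, by means of the structure theory of Frobenius complements and a theorem of Hall--Higman type \cite[36.2]{A}. We never need to locate the distant vertices. Instead we assume that \emph{every} non-trivial $v\in Z(F(G))$ is far from some vertex, and test this against an \emph{arbitrary} minimal normal subgroup of $G/F(G)$. Two paths of length $3$ (Lemma~\ref{key}) then give all the information we need from the graph, and two brief lemmas identify $G$. No Hall--Higman theory is required, and the structure theory of Frobenius complements is replaced by the elementary Lemma~\ref{pq}.

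Several ingredients come from earlier work. The use of Thompson's theorem, and the device of conjugating a path by an element of $F(G)$ while keeping its end in $Z(F(G))$ fixed, are from \cite{P}. Distances to a single element of $F(G)$ are used in \cite{CL} when the Sylow subgroups are abelian, and Farrell and Parker \cite{FP} use distances to a minimal normal subgroup for the normalising graph; both papers rely on \cite[36.2]{A}. The proof of Lemma~\ref{outside} is a standard argument about Frobenius complements of odd order, which can be found in \cite[Section~3]{FP}. Our examples are essentially members of Parker's family, written with polynomials in place of symplectic matrices. Only their description and verification are new.

Section~2 collects the textbook results that we need. Parts (i) and (ii) are proved in Section~3, and Section~4 contains the examples.

All groups are finite, and $X^\#=X\setminus\{1\}$. For vertices $x$ and $y$, the notation $x\sim y$ means that they commute (they may be equal). Their distance is $\dist(x,y)$, which is infinite if no path joins them. A group $X$ acting on a group $Y$ acts \emph{freely} if $C_Y(x)=1$ for all $x\in X^\#$; it is enough to check this for $x$ of prime order. Recall that a semidirect product $Y\rtimes X$ of non-trivial groups is a Frobenius group with kernel $Y$ exactly when $X$ acts freely on $Y$, and that $Y$ then contains the centralizer of each element of $Y^\#$ \cite[Theorem~6.4]{I}.

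\section{Preliminary results}

We begin with four standard facts.

\begin{lemma}\label{std}
Let $X$ be a group.
\begin{enumerate}
\item[(i)] If $X$ is soluble, then $C_X(F(X))\le F(X)$.
\item[(ii)] If $X$ is nilpotent of odd order and, for every prime $p$, its subgroups of order $p^2$ are cyclic, then $X$ is cyclic.
\item[(iii)] If $X$ is abelian, then an automorphism of order coprime to $|X|$ which fixes every element of prime order is trivial.
\item[(iv)] If a group of order $2$ acts freely on $X$, then $X$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
See Theorems 6.1.3, 5.4.10, 5.2.4 and 10.1.4 of \cite{Gor}. For (ii) and (iii), apply the cited theorem to each Sylow subgroup.
\end{proof}

The next lemma is due to Burnside. We include the classical proof.

\begin{lemma}\label{pq}
Let $p\le q$ be primes. A group $E$ of order $pq$ which acts freely on a non-trivial abelian group $V$ is cyclic.
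\end{lemma}

\begin{proof}
Otherwise $E$ has $q+1$ subgroups $E_0,\dots,E_q$ of prime order, and each element of $E^\#$ lies in exactly one of them. Write $V$ additively and let $v\in V$. For $1\ne D\le E$, the sum $\sum_{e\in D}v^e$ is fixed by $D$, so it is zero. Hence
$$0=\sum_{i=0}^q\sum_{e\in E_i}v^e=qv+\sum_{e\in E}v^e=qv.$$
Thus $V$ is a $q$-group, and an element of order $q$ in $E$ fixes a non-zero element of $V$, a contradiction.
\end{proof}

We need the last result only for soluble groups.

\begin{theorem}[Thompson; see {\cite[Theorem 10.2.1]{Gor}}]\label{T}
A group on which a group of prime order acts freely is nilpotent.
\end{theorem}

\section{Proof of the theorem}

Throughout this section $G$ is a non-trivial soluble group with trivial centre, so that $\Gamma(G)$ has vertex set $G^\#$. We first deal with the easy half of (i).

\begin{lemma}\label{disc}
If $G$ is a Frobenius or $2$-Frobenius group, then $\Gamma(G)$ is disconnected.
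\end{lemma}

\begin{proof}
If $G$ is a Frobenius group with kernel $K$, then no edge leaves $K^\#$. Suppose that $G$ is $2$-Frobenius, with $K<L$ as in the definition, and let $a\in L\setminus K$. The Frobenius group $G/K$ gives $C_G(a)\le L$, and the Frobenius group $L$ gives $C_K(a)=1$. So no edge leaves $L\setminus K$.
\end{proof}

Put $F=F(G)$ and $Z=Z(F)$, and note that $1<Z\le F<G$. We shall show that $G$ is $2$-Frobenius under the following assumption, which is in force for the next three lemmas.
\begin{quote}
$(*)$\quad \emph{$G$ is not a Frobenius group, and for every $v\in Z^\#$ there is a vertex $y$ with $\dist(y,v)>4$.}
\end{quote}

\begin{lemma}\label{key}
Let $M/F$ be a minimal normal subgroup of $G/F$. Then $|M/F|$ is a prime $q$ not dividing $|F|$. If $Q\in\Syl_q(M)$, then $Q$ acts freely on $F$ and $C_G(Q)$ acts freely on $Z$.
\end{lemma}

\begin{proof}
As $G$ is soluble, $M/F$ is an elementary abelian $q$-group for some prime $q$. Fix $Q\in\Syl_q(M)$, so that $M=FQ$.

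Let $v\in Z^\#$. Choose $y$ with $\dist(y,v)>4$ and let $x\in\langle y\rangle$ have prime order. Then $\dist(x,v)>3$. Since $M>F$, the normal subgroup $M$ is not nilpotent, so Theorem~\ref{T} provides $m\in C_M(x)$ of prime order. We have $C_F(m)=1$, because any $f\in C_F(m)^\#$ would give the path
$$x\sim m\sim f\sim v.$$
An element of prime order $p$ has a non-trivial fixed point in any non-trivial normal $p$-subgroup, so the order of $m$ does not divide $|F|$. Hence $m$ has order $q$, and $Q\cong M/F$ is elementary abelian.

By Sylow's theorem, $m^h\in Q$ for some $h\in F$. If an element $a\in C_G(Q)^\#$ centralized $v$, then
$$x^h\sim m^h\sim a\sim v=v^h$$
would contradict $\dist(x,v)>3$. Since $v\in Z^\#$ was arbitrary, $C_G(Q)$ acts freely on $Z$. In particular $Q$ does, so $|Q|=q$ by Lemma~\ref{pq}. Finally, $Q=\langle m^h\rangle$ acts freely on $F$.
\end{proof}

Fix one such subgroup $Q$ and set $H=N_G(Q)$. The Frattini argument gives $G=FH$, and $F\cap H=C_F(Q)=1$ because $[F\cap H,Q]\le F\cap Q=1$. So $H$ is a complement to $F$. If $P$ is a minimal normal subgroup of $H$, we may therefore apply Lemma~\ref{key} to $M=FP$. This yields:
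\begin{quote}
$(\dagger)$\quad \emph{Every minimal normal subgroup $P$ of $H$ has prime order and acts freely on $F$, and $C_G(P)$ acts freely on $Z$.}
\end{quote}
Set $N=F(H)$, and note that $N\ne1$.

\begin{lemma}\label{cyclic}
The group $N$ is cyclic and acts freely on $F$. Also $C_H(N)=N$ and $H/N$ is abelian.
\end{lemma}

\begin{proof}
Suppose that $|N|$ is even. Then $O_2(H)$ contains a minimal normal subgroup $P$ of $H$. By $(\dagger)$, $P$ has order $2$ and acts freely on $F$, so $F=Z$ by Lemma~\ref{std}(iv). Now $H\le C_G(P)$ acts freely on $F$, and $G$ is a Frobenius group, contrary to $(*)$.

Thus $|N|$ is odd. Applying $(\dagger)$ with $P\le Z(N)$ shows that $N$ acts freely on $Z$. So $N$ is cyclic by Lemmas~\ref{pq} and \ref{std}(ii). Its subgroups of prime order are then normal in $H$, and $(\dagger)$ shows that $N$ acts freely on $F$. Lastly, $C_H(N)=N$ by Lemma~\ref{std}(i), so $H/N$ embeds in the abelian group $\mathrm{Aut}(N)$.
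\end{proof}

\begin{lemma}\label{outside}
If $e\in H\setminus N$ has prime order, then $C_N(e)=1$.
\end{lemma}

\begin{proof}
Otherwise $e$ centralizes a subgroup $P$ of prime order in $N$. As $P$ is normal in $H$, the group $N\langle e\rangle\le C_G(P)$ acts freely on $Z$ by $(\dagger)$. By Lemma~\ref{pq}, $R\langle e\rangle$ is cyclic for every subgroup $R$ of prime order in $N$. Thus $e$ centralizes every such $R$ and, since $e\notin R$, its order is different from $|R|$. Lemma~\ref{std}(iii) now gives $e\in C_H(N)=N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii)]
Assume $(*)$. Since $G$ is not a Frobenius group, some $d\in H$ of prime order has $C_F(d)\ne1$. Then $d\notin N$ by Lemma~\ref{cyclic}, and $C_N(d)=1$ by Lemma~\ref{outside}. As $H/N$ is abelian, all $H$-conjugates of $d$ lie in $dN$, and so $|H:C_H(d)|\le|N|$. Therefore $C_H(d)$ is a non-trivial complement to $N$ in $H$, and it acts freely on $N$ by Lemma~\ref{outside}. Hence $G/F\cong H$ is a Frobenius group with kernel $FN/F$. By Lemma~\ref{cyclic}, $FN$ is a Frobenius group with kernel $F$. So $G$ is $2$-Frobenius.

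It follows that if $G$ is neither Frobenius nor $2$-Frobenius, then some $v\in Z^\#$ is within distance $4$ of every vertex. In this case $\Gamma(G)$ is connected, with diameter at most $8$. Together with Lemma~\ref{disc}, this proves (i) and (ii).
\end{proof}

\section{Examples of diameter 8}

It remains to prove the last assertion of Theorem~\ref{main}. We start with fresh notation.

Let $p$ be any of the infinitely many primes with $p\equiv1\pmod 5$, let $\mathbb F=\mathrm{GF}(p^5)$ and put $n=1+p+p^2+p^3+p^4$. The norm map onto $\mathrm{GF}(p)$ is surjective, so we can choose $\lambda\in\mathbb F^\times$ such that $\zeta=\lambda^n$ has order $5$. Since $n>5$ and $n\equiv5$ modulo both $25$ and $p-1$, there is a prime $t$ dividing $n$ but not $p-1$. Note that $t\ne5,p$. Choose $\gamma\in\mathbb F^\times$ of order $t$.

Let $A$ be the additive group of polynomials in $\mathbb F[X]$ of degree at most $2$. For $f\in A$, let $f^\sigma$ be obtained by raising each coefficient to the $p$th power. Define automorphisms $\tau_a$ (for $a\in\mathbb F$), $c$ and $x$ of $A$, acting on the left, by
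$$\tau_af=f(X+a),\qquad cf=\gamma f,\qquad xf=\lambda f^\sigma(\lambda X).$$
Put $z=x^5$. As $x$ sends $\alpha X^i$ to $\lambda^{i+1}\alpha^pX^i$, we have $zf=\zeta f(\zeta X)$. In particular $x$ has order $25$. The definitions give
$$xcx^{-1}=c^p\ne c,\qquad x\tau_ax^{-1}=\tau_{a^p/\lambda},\qquad z\tau_az^{-1}=\tau_{a/\zeta},$$
and the scalar $c$ commutes with the $\mathbb F$-linear maps $z$ and $\tau_a$. Set
$$T=\{\tau_a\mid a\in\mathbb F\},\qquad H=\langle c\rangle\rtimes\langle x\rangle,\qquad L=T\rtimes H,\qquad G=A\rtimes L.$$
Then $G$ is soluble of order $p^{20}5^2t$, and $F=AT$ is a normal Sylow $p$-subgroup with complement $H$. The only subgroups of prime order in $H$ are $\langle c\rangle$ and the central subgroup $\langle z\rangle$.

\begin{lemma}\label{cent}
The group $H$ acts freely on $A$. Moreover $C_G(x)=\langle x\rangle$, $C_G(z)=H$, and $C_G(h)\le L$ for all $h\in H^\#$.
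\end{lemma}

\begin{proof}
On $A$, the map $c$ is the scalar $\gamma$ and $z$ has eigenvalues $\zeta,\zeta^2,\zeta^3$. None of these is $1$, so $H$ acts freely on $A$. It follows that $C_G(h)=C_A(h)C_L(h)\le L$ for $h\in H^\#$. Since $C_T(z)=1$, we obtain $C_G(z)=H$. Finally $C_G(x)=C_H(x)=\langle x\rangle$, because $c$ has prime order and does not commute with $x$.
\end{proof}

\begin{lemma}\label{conn}
We have $Z(G)=1$, and $\Gamma(G)$ is connected with diameter at most $8$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cent}, $Z(G)\le C_H(A)=1$. Let $v\in A$ be a non-zero constant polynomial, so that $v\in Z(F)$. Let $y\in G^\#$ and let $u\in\langle y\rangle$ have prime order. If $u\in F$, then $y\sim u\sim v$. Otherwise Sylow's theorem puts $u$ in $\langle z\rangle^f$ or $\langle c\rangle^f$ for some $f\in F$, and
$$y\sim u\sim c^f\sim\tau_1^f\sim v.$$
So every vertex is within distance $4$ of $v$.
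\end{proof}

Now let $g\in A$ be the polynomial $X^2$.

\begin{lemma}\label{diff}
No element of $L^\#$ commutes with an element of $(L^g)^\#$.
\end{lemma}

\begin{proof}
Suppose that $k$ commutes with $l^g$, where $k,l\in L^\#$. Passing to powers, we may assume that $k$ and $l$ have prime order. Reduction modulo $A$ shows that $k$ commutes with $l$. So $k$ also commutes with $g^{-1}lgl^{-1}$, which is the polynomial $(l-1)g$. Thus
$$(k-1)(l-1)X^2=0,$$
and the two operators here commute. Each of $k$ and $l$ either lies in $T$ or is conjugate in $L$ to an element of $H$. In the latter case the corresponding operator is injective by Lemma~\ref{cent}, and may be cancelled. After cancelling, we find that one of
$$X^2,\qquad(\tau_a-1)X^2=2aX+a^2,\qquad(\tau_b-1)(\tau_a-1)X^2=2ab$$
is zero, where $a,b\in\mathbb F^\times$. This is impossible as $p$ is odd.
\end{proof}

\begin{prop}
The vertices $x$ and $x^g$ are at distance $8$, and this is the diameter of $\Gamma(G)$.
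\end{prop}

\begin{proof}
Every element of $\langle x\rangle^\#$ has $z$ as a power. So Lemma~\ref{cent} shows that the vertices within distance $1$, $2$ and $3$ of $x$ lie in $\langle x\rangle$, $H$ and $L$ respectively. Likewise the vertices within distance $3$ of $x^g$ lie in $L^g$. If $\dist(x,x^g)\le7$, then some element of $L^\#$ commutes with an element of $(L^g)^\#$, contrary to Lemma~\ref{diff}. Now apply Lemma~\ref{conn}.
\end{proof}

This completes the proof of Theorem~\ref{main}. The choice $p=11$, $t=3221$ gives a group of order $11^{20}\cdot5^2\cdot3221$, which is the order of the explicit example in \cite{P}.

\end{document}
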